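\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cH}{\mathcal H}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathsf D}\newcommand{\sR}{\mathsf R}\newcommand{\sN}{\mathsf N}
\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}\newcommand{\eps}{\varepsilon}

\title{Local asymptotic equivalence of mixed state ensembles\\
and quantum Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

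\begin{abstract}
Butucea, Gu\c t\u a and Nussbaum proved that $n$ copies of an unknown pure state
are asymptotically equivalent to a quantum Gaussian model on every shrinking
neighbourhood of a given pure state. We remove the purity assumption. The
reference state can be any density operator on a separable Hilbert space, of
finite or infinite rank, and its eigenvalues may be repeated. For finite rank,
the Le Cam distance on a ball of radius $\gamma$ is $O(\gamma+n^{-1/2})$, with a
constant that depends neither on the dimension nor on the gaps between positive
eigenvalues. This order is optimal for each rank above one. We deduce that strong
local asymptotic normality holds at every state on compact sets of tangent
vectors, and that it holds on all bounded sets exactly when the rank is finite.
We also prove a global equivalence over compact classes. For pure states it gives
white noise with a random phase, on Hermite--Sobolev classes of any positive
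smoothness.
\end{abstract}

\noindent\emph{MSC:} 62B15, 81P50.\quad\emph{Keywords:} Le Cam distance, local
asymptotic equivalence, mixed states, quantum Gaussian white noise, random
purification.

\section{Introduction}

A basic method of asymptotic statistics is to replace $n$ independent
observations by a Gaussian shift model that is close to them in Le Cam's distance.
Risk bounds and optimal procedures then pass from one model to the other. In
quantum statistics the data are an ensemble $\rho^{\otimes n}$. Closeness means
that there are channels, not depending on $\rho$, which convert the ensemble into
a Gaussian state and back with small error in trace norm.

This strong form of local asymptotic normality (LAN) was proved for qubits in
\cite{GK}, and by Kahn and Gu\c t\u a \cite{KG} for faithful finite dimensional
states with simple spectrum. Lahiry and Nussbaum \cite{LN} extended it to low
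rank, still in finite dimension and with distinct positive eigenvalues. Their
neighbourhoods have radius $n^{-1/2+\beta}$, $\beta<1/9$, in the directions of the
eigenvectors. Yamaguchi and Tajima \cite{YT} recently gave channels with error
$O(n^{-1/2+\kappa})$ for unitary families, in which the spectrum does not vary.
The weak forms of LAN \cite{GJ,YFG,FY} and the finite sample theory of \cite{Ning}
do not need a simple spectrum, but they do not produce such channels. For i.i.d.\
ensembles in infinite dimension, the only equivalence theorem we know is that of
Butucea, Gu\c t\u a and Nussbaum \cite[Theorem 4.1]{BGN}. It holds on all balls
of radius $o(1)$, and it is restricted to pure states.

Here we prove the corresponding statement for mixed states.
Theorem~\ref{th:lae} gives local asymptotic equivalence around an arbitrary state,
for an infinite dimensional parameter and all radii $o(1)$. Theorem~\ref{th:rate}
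determines the order of the Le Cam distance when the rank is finite.
Theorem~\ref{th:global} is a global result for compact classes.
Corollary~\ref{cor:lan} derives strong LAN with no assumption on the reference
state, and Corollary~\ref{cor:sob} treats the Hermite--Sobolev classes of
\cite{BGN}.

Several tools are borrowed. The random purification channel is due to Tang,
Wright and Zhandry \cite{TWZ}; see also \cite{GML}. It has been applied to
metrology in \cite{Zhou}, and combined with Werner's cloner \cite{Werner} in
\cite{FGSS,JSO} (see \cite{FW} for the history). We use that combination on a
subspace. Poissonisation is a classical step towards asymptotic equivalence
\cite{Nu,LZ}. Our channels in finite dimension adapt the F\o lner averaging of
amenable group theory, in a chart that is a Darboux chart to finite order.

Sections~\ref{sec:back} and~\ref{sec:models} contain the background and define the
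models. The main theorems are stated in Section~\ref{sec:main} and applied in
Section~\ref{sec:appl}. The proofs are in Section~\ref{sec:proofs}.

\emph{Notation.} Throughout, $\cH$ is a separable Hilbert space. We write
$\|\cdot\|$ for vector and Hilbert--Schmidt norms, $\|\cdot\|_1$ for the trace norm
or the norm of a normal functional, and $P^\perp=1-P$. The letter $Z$ denotes an
array of independent standard complex normal variables, and $Z_0$ is a standard
real normal variable. Constants $c,C$ may change from line to line.

\section{Quantum mechanics background}\label{sec:back}

\subsection{Fock spaces and Gaussian channels}

The coherent vectors of a symmetric Fock space are
$|G(z)\rangle=e^{-\|z\|^2/2}\bigoplus_k z^{\otimes k}/\sqrt{k!}$, and $G(z)$ denotes
the corresponding state. These states factorise over orthogonal sets of modes, and
$\Tr G(z)G(z')=e^{-\|z-z'\|^2}$. If $\zeta$ is a random vector with the same law as
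$-\zeta$, then
\begin{equation}\label{eq:coh}
\|G(z)-G(z')\|_1\le2\|z-z'\|,\qquad
\|\E\,G(z+\zeta)-G(z)\|_1\le C\,\E\|\zeta\|^2 .
\end{equation}
The second bound is Taylor's formula. Indeed, by covariance under displacements,
the second derivative of $x\mapsto G(z+x\zeta)$ has trace norm $C\|\zeta\|^2$.

We use four standard operations \cite{Wee}. A contraction $S$ induces a channel
$G(z)\mapsto G(Sz)$. A beam splitter maps $G(z)$ to
$G(\sqrt{1-\tau}\,z)\otimes G(\sqrt\tau\,z)$. Heterodyne measurement of finitely many
modes has outcome $z+Z$. The amplifier of gain $g\ge1$ maps a one-mode state $G(z)$
to the displaced thermal state $\E\,G(\sqrt g\,z+\sqrt{g-1}\,Z)$. Amplifiers on
infinitely many modes define a channel if $\sum(g-1)<\infty$.

\subsection{Gaussian states over Hermitian matrices}\label{sec:gauss}

Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_s)>0$, and let $\mathfrak h$ be the
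space of Hermitian $s\times s$ matrices. For $\xi\in\mathfrak h$ define the Weyl
operator $(W(\xi)F)(y)=e^{-\frac12\Tr\Lambda[\xi,y]}F(y-\xi)$ on $L^2(\mathfrak h)$. On
the von Neumann algebra generated by these operators, the Gaussian state with
mean $m\in\mathfrak h$ is given by
\[
\sN_\Lambda(m)\big(W(\xi)\big)=\exp\big(\ii\Tr m\xi-\tfrac12\Tr\Lambda\xi^2\big).
\]
It is a product over the matrix entries. A diagonal entry contributes the normal
law $N(m_{jj},\lambda_j)$. A pair of indices with $\lambda_j=\lambda_k$ contributes a
complex normal law with mean $m_{jk}$. A pair with $\lambda_k>\lambda_j$ contributes
the state $G(m_{jk}/\sqrt{\lambda_k})$ amplified with gain
\begin{equation}\label{eq:gain}
g_{jk}=\lambda_k/(\lambda_k-\lambda_j).
\end{equation}

\subsection{Purifications}

We regard a vector of $\cH\otimes\C^R$ as a matrix $A$ with $R$ columns, whose rows
are indexed by a basis of $\cH$. Right multiplication by $U\in U(R)$ acts on
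states of the Fock space, $\omega\mapsto\omega^U$, with $G(A)^U=G(AU)$. Let $\sD$ be
the channel that measures the number $k$ of particles and discards
$(\C^R)^{\otimes k}$. Then
\[
\sD(G(A))=\Phi(AA^*),\qquad\text{where}\quad
\Phi(X):=e^{-\Tr X}\bigoplus_{k\ge0}X^{\otimes k}/k! .
\]
\emph{Pooling} two collections of particles means joining them and permuting them
at random. It maps $\Phi(X)\otimes\Phi(Y)$ to $\Phi(X+Y)$. Part (a) of the next lemma
is the random purification theorem \cite{TWZ,GML}.

\begin{lemma}\label{lem:pur}
For every $R$ there is a channel $\sR$ with the following properties.
\begin{enumerate}
\item[(a)] $\sR(\sD\omega)=\int\omega^U dU$ for all states $\omega$, where $dU$ is Haar
measure.
\item[(b)] For any state $\sigma$ on $\cH$, the state $\sR(\sigma^{\otimes k})$ is
$U(R)$-invariant and has at most $k$ particles, all in the rows given by the
support of $\sigma$. If $k$ is binomial or Poisson with mean at most $x$, and
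$R\ge4\sqrt x$, then
$\E\|\sD\sR(\sigma^{\otimes k})-\sigma^{\otimes k}\|_1\le2^{-R}$.
\end{enumerate}
Moreover, if $\omega_1,\omega_2$ occupy disjoint sets of columns, then
$\sD(\omega_1\otimes\omega_2)$ is the result of pooling $\sD\omega_1$ and
$\sD\omega_2$.
\end{lemma}

\begin{proof}
By Schur--Weyl duality, $\cH^{\otimes k}=\bigoplus_\nu V_\nu(\cH)\otimes[\nu]$, where
$\nu$ runs over Young diagrams with $k$ boxes. The symmetric $k$th power of
$\cH\otimes\C^R$ is $\bigoplus V_\nu(\cH)\otimes V_\nu(\C^R)$, over the diagrams with
$\ell(\nu)\le R$ rows. Both $\sD$ and the average over $U$ measure $\nu$ and keep
$V_\nu(\cH)$. The first then attaches the maximally mixed state on $[\nu]$, and the
second attaches the one on $V_\nu(\C^R)$. Let $\sR$ measure $\nu$, keep $V_\nu(\cH)$
and attach the latter state, with the vacuum as output if $\ell(\nu)>R$. This gives
(a) and the first assertion of (b).

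The error in (b) is at most $2\,\mathbb P(\ell(\nu)>R)$. By the RSK correspondence
(see \cite{OW}), $\ell(\nu)$ is distributed as the length of a longest strictly
decreasing subsequence of $k$ independent letters, whose law is the spectrum of
$\sigma$. A union bound gives
\[
\mathbb P(\ell(\nu)>R)\le\E\binom{k}{R+1}\frac1{(R+1)!}
\le\frac{x^{R+1}}{(R+1)!^2}\le2^{-R-1}.
\]
Finally, $\sD$ sends $|G(A)\rangle\langle G(A')|$ to
$e^{-(\|A\|^2+\|A'\|^2)/2}\bigoplus_k(AA'^*)^{\otimes k}/k!$. The pooling identity is
immediate for these operators, and they span a dense subspace.
\end{proof}

\section{Quantum statistical models}\label{sec:models}

\subsection{Le Cam distance}

A model is a family of normal states on a von Neumann algebra, and a channel is
the predual of a normal unital completely positive map. The deficiency of
$\{\omega_\theta\}$ relative to $\{\omega'_\theta\}$ is
$\inf_{\mathsf T}\sup_\theta\|\mathsf T\omega_\theta-\omega'_\theta\|_1$, with the
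infimum over all channels. The Le Cam distance $\Delta$ is the larger of the two
deficiencies. It satisfies the triangle inequality, and
\begin{equation}\label{eq:two}
\big|\,\|\omega_\theta-\omega_{\theta'}\|_1
-\|\omega'_\theta-\omega'_{\theta'}\|_1\big|\le2\Delta .
\end{equation}

\subsection{The i.i.d.\ and white noise models}

Fix a state $\rho_0$ with positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.
Complete the corresponding eigenvectors $e_1,e_2,\dots$ to a basis of $\cH$, and set
$\lambda_j=0$ on the kernel. Call $r$ \emph{admissible} if $\lambda_r>\lambda_{r+1}$.
A finite rank is admissible, and a state of infinite rank has infinitely many
admissible $r$.

Given such an $r$, let $P$ project onto $e_1,\dots,e_r$, and put
$\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_r)$ and $B=\rho_0P^\perp$. The local
parameter is $\theta=(H,T)$, where $H$ is a traceless Hermitian $r\times r$ matrix and
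$T\in P^\perp\cH\otimes\C^r$. Its norm is $\|\theta\|=(\|H\|^2+\|T\|^2)^{1/2}$. For small
$\theta$ define
\begin{equation}\label{eq:chart}
\rho_\theta=\begin{pmatrix}M\\ T\end{pmatrix}\begin{pmatrix}M\\ T\end{pmatrix}^{\!*}+B,
\qquad M=\Big(\Lambda+H-\frac{\|T\|^2}{\Tr\Lambda}\,\Lambda\Big)^{1/2}.
\end{equation}
These are all the states near $\rho_0$ that consist of a part of rank $r$ and the
background $B$. If $r$ is the rank of $\rho_0$, they are all the states of rank $r$
near $\rho_0$, and $\|\theta\|$ is comparable to $\|\rho_\theta-\rho_0\|_1$.

Let $\mathsf A$ amplify the entry $(j,k)$, $k\le r<j$, with the gain \eqref{eq:gain}.
The local i.i.d.\ model and the local Gaussian model are
\begin{align*}
\cQ_n(\rho_0,\gamma)&=\{\rho_\theta^{\otimes n}:\|\theta\|\le\gamma\},\\
\cG_n(\rho_0,\gamma)&=\{\sN_\Lambda(\sqrt n\,H)\otimes\mathsf A(G(\sqrt n\,T)):
\|\theta\|\le\gamma\}.
\end{align*}
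The second is a shift model with fixed covariance. When $B=0$ all gains equal one.
When $\rho_0$ is pure, also $H=0$, and we recover the two models of \cite{BGN}, up to
a factor that does not depend on $\theta$.

For a class $\Theta$ of states, the global models are
\[
\cQ_n(\Theta)=\{\rho^{\otimes n}:\rho\in\Theta\},\qquad
\cP_n(\Theta)=\{\Phi(n\rho):\rho\in\Theta\}.
\]
If all ranks are at most $R$, Lemma~\ref{lem:pur}(a) shows that $\cP_n(\Theta)$ is
exactly equivalent to
\begin{equation}\label{eq:twirl}
\Big\{\int_{U(R)}G(\sqrt n\,AU)\,dU:\ AA^*=\rho\in\Theta\Big\}.
\end{equation}
This is quantum white noise whose signal is a random square root of $\rho$.

\section{Asymptotic equivalence for mixed states}\label{sec:main}

Our first result places no condition on the rank, on the multiplicities or on the
decay of the eigenvalues.

\begin{theorem}\label{th:lae}
For every state $\rho_0$, every admissible $r$ and every sequence $\gamma_n\to0$,
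\[
\lim_{n\to\infty}\Delta\big(\cQ_n(\rho_0,\gamma_n),\cG_n(\rho_0,\gamma_n)\big)=0 .
\]
\end{theorem}

For finite rank the convergence is uniform in $\rho_0$, and its speed can be
determined.

\begin{theorem}\label{th:rate}
Let $\rho_0$ have rank $r$, with $\lambda_r\ge\mu>0$. There are $\gamma_0,C>0$, depending
only on $r$ and $\mu$, such that for all $n$ and all $\gamma\le\gamma_0$
\[
\Delta\big(\cQ_n(\rho_0,\gamma),\cG_n(\rho_0,\gamma)\big)\le C(\gamma+n^{-1/2}).
\]
If $r\ge2$ and $(\lambda_1,\lambda_2)\ne(\frac12,\frac12)$, there is also
$c=c(\Lambda)>0$ such that
\[
\Delta\big(\cQ_n(\rho_0,\gamma),\cG_n(\rho_0,\gamma)\big)\ge c\gamma-Cn^{-1/2}.
\]
\end{theorem}

In the latter case the distance has exact order $\gamma$ once $\gamma\sqrt n$ exceeds
a constant. In particular, the condition $\gamma_n\to0$ is necessary, and $n^{-1/2}$
is the exact rate on large fixed balls of the rescaled parameter $\sqrt n\,\theta$.
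No localisation is needed for the model $\cP_n$.

\begin{theorem}\label{th:global}
If $\Theta$ is relatively compact in trace norm, then
$\Delta(\cQ_n(\Theta),\cP_n(\Theta))\to0$.
\end{theorem}

\section{Applications}\label{sec:appl}

\subsection{Local asymptotic normality at an arbitrary state}

Put $A_0=\rho_0^{1/2}$. The tangent space $\mathcal T$ is the Hilbert--Schmidt closure
of the set of all $\xi A_0$ with $\xi$ bounded, selfadjoint and $\Tr\rho_0\xi=0$. On
the Fock space over the Hilbert--Schmidt operators, let
$W(\xi)=\exp\ii(a(\xi A_0)+a^*(\xi A_0))$ for bounded selfadjoint $\xi$, where $a$
denotes annihilation. Let $\sN_v$ be the restriction of $G(v)$ to the von Neumann
algebra generated by these operators. Then
\[
\sN_v(W(\xi))=\exp\big(\ii\Tr(vA_0+A_0v^*)\xi-\tfrac12\Tr\rho_0\xi^2\big).
\]
Call a family of states $\rho_{n,v}$, $v\in K\subset\mathcal T$, \emph{differentiable in
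quadratic mean} if $\rho_{n,v}=A_{n,v}A_{n,v}^*$ with
$\sup_{v\in K}\|\sqrt n(A_{n,v}-A_0)-v\|\to0$. For such a family let $\Delta_n$ be the
Le Cam distance between $\{\rho_{n,v}^{\otimes n}\}$ and $\{\sN_v\}$, $v\in K$.

\begin{corollary}\label{cor:lan}
(a) If $K$ is compact, or if $K$ is bounded and $\rho_0$ has finite rank, then
$\Delta_n\to0$.

(b) If $\rho_0$ has infinite rank, $K$ is the unit ball, and $A_{n,v}$ is
$A_0+v/\sqrt n$ normalised, then $\liminf\Delta_n>1/20$.
\end{corollary}

Part (b) shows that for infinite rank, some restriction such as the fixed
background in \eqref{eq:chart} is unavoidable.

\subsection{Hermite--Sobolev classes}

Let $S^\alpha(L)$ be the class of pure states with $\sum_{j\ge0}j^{2\alpha}|\psi_j|^2\le L$
in a fixed basis $(e_j)_{j\ge0}$, as in \cite{BGN}.

\begin{corollary}\label{cor:sob}
For all $\alpha,L>0$, the model $\cQ_n(S^\alpha(L))$ is within Le Cam distance
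$Cn^{-\alpha/(2\alpha+2)}$ of
\[
\Big\{\frac1{2\pi}\int_0^{2\pi}G(\sqrt n\,e^{\ii x}\psi)\,dx:\ \psi\in S^\alpha(L)\Big\}.
\]
Its distance to $\{G(\sqrt n\,\psi)\}$ stays bounded away from zero, however the
phases of the unit vectors $\psi$ are chosen for each $n$.
\end{corollary}

By comparison, Nussbaum's theorem for density estimation \cite{Nu} assumes
smoothness above $1/2$.

\subsection{Discussion}

In finite dimension, Lemma~\ref{lem:repar} allows \eqref{eq:chart} to be replaced by
any $C^1$ chart with the same derivative at zero. Theorem~\ref{th:lae} therefore
extends the convergence proved in \cite{KG,LN} to all shrinking neighbourhoods and
to repeated eigenvalues.

Theorem~\ref{th:rate} concerns the chart \eqref{eq:chart}. For pure states the proof
in \cite{BGN} gives the smaller error $O(\gamma^2)$, and we have not determined the
order for the spectrum $(\frac12,\frac12)$. We obtain no rate for infinite rank. We
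have also not optimised the dependence of $C$ on $r$ and $\mu$, so it remains open
how fast $r$ may grow with $n$.

\section{Proofs}\label{sec:proofs}

We first randomise the sample size. We then treat faithful states in finite
dimension, and separate a finite dimensional block from the rest of the system.

\subsection{Poissonisation}

\begin{proposition}\label{pr:poi}
Let $P$ be a projection of rank $d$, and let $t\le1/2$. Suppose that each
$\rho\in\Theta$ satisfies $\Tr\rho P^\perp\le t$ and has the form $\rho=AA^*+B$, where
$A$ has $d'$ columns, $B\ge0$, $BP=0$ and $\Tr B\le b$. Put
$R'=\lceil6\sqrt{nb}\,\rceil$. Then, with an absolute constant $C$,
\[
\Delta(\cQ_n(\Theta),\cP_n(\Theta))\le
C\Big(\sqrt t+\frac{d(d'+R')}{\sqrt n}+2^{-R'}\mathbf 1_{b>0}\Big).
\]
\end{proposition}

\begin{proof}
Put $R=d'+R'$ and $m=dR$. Let $a_1,\dots,a_m$ be the annihilators of an orthonormal
basis of $P\cH\otimes\C^R$, and let $N=\sum a_i^*a_i$. The Kraus operators
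$K_i=a_i^*(N+m)^{-1/2}$ define a channel $\mathsf C$, which is Werner's cloner on these
modes. It does not depend on the basis, so it commutes with the action of $U(R)$.

Let $\psi\in\cH\otimes\C^R$ be a unit vector with $t'=\|P^\perp\psi\|^2\le t$, and take the
first basis vector in the direction of $P\psi$. In the state $\psi^{\otimes k}$, the
number $l$ of particles in the mode $P^\perp\psi$ has the law $p_k=\mathrm{Bin}(k,t')$.
In the occupation basis of the two modes,
\[
K_1\psi^{\otimes k}=\sum_l\Big(p_k(l)\,\frac{k-l+1}{k-l+m}\Big)^{1/2}|k+1-l,\,l\rangle .
\]
We have $\E(k-l+1)^{-2}\le8(k+1)^{-2}$. Since
$p_k(l)/p_{k+1}(l)=(k+1-l)/((k+1)(1-t'))$, we also have
\begin{equation}\label{eq:chi}
\chi^2(p_k,p_{k+1})=\frac{t'}{(k+1)(1-t')}.
\end{equation}
Hence $\|K_1\psi^{\otimes k}-\psi^{\otimes(k+1)}\|\le C\delta_k$, where
$\delta_k=m/(k+1)+\sqrt{t/(k+1)}$. The other Kraus operators carry total weight
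$1-\|K_1\psi^{\otimes k}\|^2\le C\delta_k$. So $\mathsf C$ maps the state
$\psi^{\otimes k}$ to within $C\delta_k$ of the state $\psi^{\otimes(k+1)}$.

Now let $\psi=A/\|A\|$ occupy the first $d'$ columns, and let $\sigma=B/\Tr B$. Set
\[
\omega_k=\E\big[\,|\psi\rangle\langle\psi|^{\otimes(k-J)}\otimes\sR(\sigma^{\otimes J})\big],
\qquad J\sim\mathrm{Bin}(k,\Tr B).
\]
The second factor is formed on the last $R'$ columns, and is the vacuum if $B=0$. By
Lemma~\ref{lem:pur}, $\|\sD\omega_k-\rho^{\otimes k}\|_1\le2^{-R'}\mathbf 1_{b>0}$ for
$k\le2n$. The second factor has no particles in the rows $P$, so the previous bound
applies for each value of $J$. Using $\E(k-J+1)^{-1}\le2/(k+1)$, and \eqref{eq:chi} for
the law of $J$, we get $\|\mathsf C\omega_k-\omega_{k+1}\|_1\le C\delta_k$.

It follows that for $n/2\le k\le k'\le2n$, the channel $\sD\,\mathsf C^{k'-k}\,\sR$ maps
$\rho^{\otimes k}$ to $\rho^{\otimes k'}$ with error at most
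\[
C(k'-k)\big(m/n+\sqrt{t/n}\,\big)+2^{1-R'}\mathbf 1_{b>0}.
\]
The state $\Phi(n\rho)$ consists of $N'$ copies of $\rho$, where $N'$ is Poisson with
mean $n$. We pass between $n$ and $N'$ copies by cloning or discarding. Since
$\E|N'-n|\le\sqrt n$ and $\mathbb P(N'\notin[n/2,2n])\le4/n$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
We prove more generally that $\Delta(\cQ_n(\Theta_n),\cP_n(\Theta_n))\to0$ if there are
increasing projections $P_d$ of rank at most $d$ with
\begin{equation}\label{eq:tight}
\lim_{d\to\infty}\ \limsup_{n\to\infty}\ \sup_{\rho\in\Theta_n}\Tr\rho P_d^\perp=0 .
\end{equation}
A relatively compact class has this property. Take $d'\ge d$, and let $\Pi$ project
onto the range of $\rho^{1/2}P_{d'}$. Then $\rho=\rho^{1/2}\Pi\rho^{1/2}+B$, where the
first term has rank at most $d'$, $BP_{d'}=0$ and $\Tr B\le\Tr\rho P_{d'}^\perp$. Let $t$
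and $b$ strictly exceed the upper limits in \eqref{eq:tight} at $d$ and at $d'$.
Proposition~\ref{pr:poi} gives $\limsup\Delta\le C(\sqrt t+d\sqrt b)$. Let $d'\to\infty$
and then $d\to\infty$.
\end{proof}

\subsection{Faithful states in finite dimension}

\begin{proposition}\label{pr:fin}
Let $\Lambda$ be a diagonal $s\times s$ matrix with $\mu\le\Lambda\le1$. There are
$\gamma_0,C>0$, depending only on $s$ and $\mu$, such that for
$n^{-1/2}\le\gamma\le\gamma_0$ the models $\{\Phi(n(\Lambda+h))\}$ and
$\{\sN_\Lambda(\sqrt n\,h)\}$, with $h\in\mathfrak h$ and $\|h\|\le\gamma$, are within
Le Cam distance $C\gamma$.
\end{proposition}

\begin{proof}
By Schur--Weyl duality, the family $\Phi(X)$ is equivalent to its restriction to the
algebra generated by the operators $\bigoplus_k g^{\otimes k}$, $g\in U(s)$. That
algebra is a direct summand of the von Neumann algebra of left translations $L_g$ on
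$L^2(U(s))$. We may therefore identify $\Phi(X)$ with the normal state
$L_g\mapsto\exp\Tr X(g-1)$ on the latter algebra.

\emph{Step 1: a chart of $U(s)$.} Let $\lambda_{jkl}$ be the median of
$\lambda_j,\lambda_k,\lambda_l$. For $z\in\mathfrak h$ put, with $0/0=0$,
\[
q(z)_{jl}=\frac\ii2\sum_k\frac{2\lambda_{jkl}-\lambda_j-\lambda_l}{\lambda_j-\lambda_l}\,
z_{jk}z_{kl},\qquad v=z+q(z),\qquad\kappa(z)=e^{\ii v}.
\]
The fractions are antisymmetric in $j,l$, so $q(z)$ is Hermitian. They are bounded by
one, because the median lies between $\lambda_j$ and $\lambda_l$. Thus $\kappa$ is an
analytic chart near the identity, uniformly in $\Lambda$. Consider the real one-form
\[
\alpha=-\ii\Tr\Lambda\,d\kappa\,\kappa^{-1}
=\Tr\Lambda\big(dv+\tfrac\ii2[v,dv]-\tfrac16[v,[v,dv]]\big)+O(\|z\|^3).
\]
We have $[z,dq]=d[z,q]+[q,dz]$ and $[z,[z,dz]]=d(z^3)-3z\,dz\,z$. Up to an exact form,
the terms of $\alpha$ with quadratic coefficients are therefore
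\[
\Tr\Lambda\big(\ii[q,dz]+\tfrac12z\,dz\,z\big)
=\tfrac12\sum_{j,k,l}(\lambda_j+\lambda_k+\lambda_l-2\lambda_{jkl})\,z_{jk}z_{kl}\,dz_{lj}.
\]
The coefficient is symmetric in $j,k,l$, so this form is exact too. Hence there is a
real homogeneous cubic $p$, with bounded coefficients, such that
$f=\Tr\Lambda v+p(z)$ satisfies
\begin{equation}\label{eq:darboux}
\alpha=df+\tfrac\ii2\Tr\Lambda[z,dz]+O(\|z\|^3).
\end{equation}

\emph{Step 2: a common description of the two models.} Put $\eps=n^{-1/2}$ and
$m=h/\eps$. We describe the Poisson model by objects with index $\eps$, and the
Gaussian model by objects with index $0$. For $\eps y$ and $\eps z$ in a fixed small
ball, define $y/z$ by $\kappa(\eps(y/z))=\kappa(\eps y)\kappa(\eps z)^{-1}$, and set
\[
\pi_\eps(y)=e^{-\ii f(\eps y)/\eps^2}L_{\kappa(\eps y)},\qquad
\beta_\eps(y,z)=\eps^{-2}\big(f(\eps y)-f(\eps z)-f(\eps(y/z))\big).
\]
For the index $0$ set $y/z=y-z$, $\pi_0=W$ and $\beta_0(y,z)=\frac\ii2\Tr\Lambda[y,z]$.
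For either index,
\begin{equation}\label{eq:rep}
\pi(y)\pi(z)^*=e^{-\ii\beta(y,z)}\pi(y/z),\qquad
\langle F',\pi(\xi)F\rangle=\int\overline{F'(y)}\,e^{\ii\beta(y,z)}J^{1/2}F(z)\,dz .
\end{equation}
In the integral, $y$ solves $y/z=\xi$ and $J=\det(\partial y/\partial z)$. For the index
$\eps$, a function $F$ on the chart is embedded isometrically in $L^2(U(s))$ as
$e^{-\ii f(\eps z)/\eps^2}j(z)^{-1/2}F(z)$, where $j$ is the density of Haar measure.
The formula then follows from $J=j(z)/j(y)$.

Write $\cO(z^a\xi^b)$ for a finite sum of monomials of degree $a$ in $z$ and $b$ in
$\xi$, each multiplied by a function of $(\eps z,\eps\xi)$ whose derivatives are
bounded in terms of $s$ and $\mu$. Let $y/z=\xi$ for one index, and let $\xi'$ be the
quotient $y/z$ for the other. Taylor's formula gives
\begin{equation}\label{eq:exp}
\begin{gathered}
y-z=\xi+\eps\,\cO(z\xi),\qquad\xi'=\xi+\eps\,\cO(z\xi),\qquad J=1+\eps\,\cO(\xi),\\
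\beta_\eps(y,z)-\beta_0(y,z)=\eps^2\cO(z^3\xi)+\eps\,\cO(z\xi^2).
\end{gathered}
\end{equation}
For the last formula, note that $\beta_1$ and $\beta_0$ both vanish when $y=z$ and when
$z=0$. The differential of $\beta_1$ in $y$ at $y=z$ is $df-\alpha$. By
\eqref{eq:darboux}, it agrees with that of $\beta_0$ up to $O(\|z\|^3)$.

Let $\omega_\eps$ and $\omega_0$ be the states of the two models. Since
$\kappa(z)-1=\ii v-z^2/2+O(\|z\|^3)$,
\begin{equation}\label{eq:state}
\omega_\eps(\pi_\eps(\xi))=\exp\big(\ii\Tr m\xi-\tfrac12\Tr\Lambda\xi^2
+\eps\,\cO(\xi^3)+\eps\Tr m\,\cO(\xi^2)\big).
\end{equation}
For the index $0$ the last two terms are absent. For both indices the modulus is at
most $e^{-c\|\xi\|^2}$, because
$\mathrm{Re}\Tr X(1-g)=\frac12\Tr X(1-g)^*(1-g)$ and $X=\Lambda+h\ge\mu/2$.

\emph{Step 3: a norm estimate.} Put
$|u|_k=\max_{|\mathbf a|\le k}\sup_\xi(1+\|\xi\|)^k|\partial^{\mathbf a}u(\xi)|$. We claim
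that for some $k=k(s)$, the prescription
\begin{equation}\label{eq:norm}
\phi(\pi(\xi))=e^{\ii\Tr m\xi}u(\xi)\quad\text{defines a normal functional with}\quad
\|\phi\|_1\le C|u|_k .
\end{equation}
For the index $\eps$ we assume that $u$ is supported in a small fixed ball
$\|\eps\xi\|\le c$, and we let $\phi$ vanish on the other $L_g$.

To see this, fix a smooth $w_0$ of integral one, supported in the unit ball. By
\eqref{eq:rep}, the operator $K$ with kernel
\[
K(z,y)=w_0(z)\,J^{-1/2}e^{-\ii\beta(y,z)}e^{\ii\Tr m(y/z)}u(y/z)
\]
satisfies $\Tr K\pi(\xi)=\phi(\pi(\xi))$. Multiplying the kernel by
$e^{\ii\Tr m(z-y)}$ does not change its trace norm. After this multiplication all
phases have polynomially bounded derivatives, by \eqref{eq:exp} and $\eps\|m\|\le1$.
So the Schwartz seminorms of the kernel are bounded by those of $u$. One such
seminorm bounds the trace norm, since a high power of the inverse harmonic
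oscillator is Hilbert--Schmidt. This proves \eqref{eq:norm}.

\emph{Step 4: the channels.} Let the subscripts $\mathrm{in}$ and $\mathrm{out}$ denote
the two indices, in either order. Fix a smooth, real, even function $w_1$, supported
in the unit ball, with $\int w_1^2=1$. Put $t=\sqrt\gamma$ and
$w(z)=t^{s^2/2}w_1(tz)$. The channel applies the isometry
\[
\psi\longmapsto\big(z\mapsto w(z)\,\pi_{\rm in}(z)^*\psi\big),
\]
discards the input system, and restricts to the algebra of the output model. It does
not depend on $h$. By \eqref{eq:rep}, the output state takes on $\pi_{\rm out}(\xi)$
the value
\[
\int w(y)w(z)J^{1/2}e^{\ii(\beta_{\rm out}-\beta_{\rm in})(y,z)}\,
\omega_{\rm in}(\pi_{\rm in}(\xi'))\,dz=:e^{\ii\Tr m\xi}u_t(\xi),
\]
where $y/z=\xi$ for the output index. The output vanishes outside
$\|\eps\xi\|\le Ct$.

Write $\eps=at^2$, so that $0<a\le1$ and $\|am\|\le1$. Hold $a$ and $m$ fixed, and let $t$
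vary in $[-\sqrt\gamma,\sqrt\gamma]$. Substitute $z=x/t$. Then $\eps z=atx$,
$\eps^2\cO(z^3\xi)=a^2t\,\cO(x^3\xi)$ and $\eps m=t^2am$. By \eqref{eq:exp} and
\eqref{eq:state},
\[
u_t(\xi)=\int w_1(x)\,w_1\big(x+t(y-z)\big)\,J^{1/2}
\exp\big(-\tfrac12\Tr\Lambda\xi^2+tE\big)\,dx .
\]
Here $E$, $J$ and $y-z$ are polynomials in $(t,x,\xi)$, whose coefficients are functions
of $(atx,at^2\xi)$ with uniformly bounded derivatives. The exponential has modulus at
most $e^{-c\|\xi'\|^2}\le e^{-c'\|\xi\|^2}$. Thus $u_t$ is smooth in $t$, also at $t=0$,
with $|\partial_t^2u_t|_k\le C$ and $u_0(\xi)=e^{-\frac12\Tr\Lambda\xi^2}$.

The substitution $(t,x)\mapsto(-t,-x)$ leaves $z$ and $\eps$ unchanged, and $w_1$ is
even. Hence $u_t$ is even in $t$, and therefore
\[
|u_t-u_0|_k\le Ct^2\le C\gamma .
\]
If the output model is Gaussian, \eqref{eq:norm} finishes the proof.

If the output model is Poisson, split the function $g\mapsto\omega_\eps(L_g)$ with a
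fixed smooth cutoff that equals one near the identity. By \eqref{eq:state}, the inner
part is $e^{\ii\Tr m\xi}\tilde u(\xi)$ with $|\tilde u-u_0|_k\le C\gamma$. We apply
\eqref{eq:norm} to $u_t-\tilde u$. The outer part $F$ has $C^k$ norm at most
$Cn^ke^{-cn}\le C\gamma$. It is represented by the smooth kernel $F(g'g^{-1})$ on the
compact group $U(s)$, whose trace norm is at most $C\|F\|_{C^k}$ for large $k$. So its
contribution is also at most $C\gamma$.
\end{proof}

\subsection{Separating a finite block}

We return to the states \eqref{eq:chart}. Let $s\ge r$ satisfy $\lambda_s>0$, let $P_s$
project onto $e_1,\dots,e_s$, and put $Q=P_s^\perp$ and $b_s=\Tr\rho_0Q$. We compare
\[
\cP_n=\{\Phi(n\rho_\theta)\}\quad\text{and}\quad
\cS_n=\{\Phi(nP_s\rho_\theta P_s)\otimes G(\sqrt n\,QT)\},\qquad\|\theta\|\le\gamma .
\]

\begin{proposition}\label{pr:sep}
The following bounds hold with constants that depend only on $r$ and a lower bound
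for $\lambda_r$.
\begin{enumerate}
\item[(a)] If $s=r$ is the rank of $\rho_0$ and $n^{-1/2}\le\gamma\le\gamma_0$, then
$\Delta(\cP_n,\cS_n)\le C\gamma$.
\item[(b)] If $\gamma=\gamma_n\to0$, then
$\limsup\Delta(\cP_n,\cS_n)\le C(\sqrt\tau+\sqrt{b_s/\tau})$ for each $0<\tau\le1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) take $\tau=\gamma$. Let $A$ be the matrix with $s$ columns obtained by
appending the columns $\sqrt{\lambda_j}\,e_j$, $r<j\le s$, to $\binom MT$. Write
$V_0=[I_r,0]$, with as many zero columns as needed. Then
\[
\rho_\theta=AA^*+BQ,\qquad PA=MV_0,\qquad QA=QTV_0 .
\]
Both channels are built from the following two operations.

\emph{Estimating the frame.} Suppose that the rows $P$ are in the state
$G(\sqrt n\,MV_0U)$, with $R$ columns and unknown $U\in U(R)$. Split off a fraction
$\tau$ with a beam splitter and measure it by heterodyning. After multiplication by
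$\eta=(n\tau)^{-1/2}$, the outcome is $O=(MV_0+\eta Z)U$. Put
$\widehat V=(OO^*)^{-1/2}O$. This equals $VU$, where $V$ has orthonormal rows and
depends only on $M$ and $Z$. If $Z_1$ denotes the first $r$ columns of $Z$, then
$OO^*=M^2+\eta(MZ_1^*+Z_1M)+\eta^2ZZ^*$. Hence
\begin{equation}\label{eq:frame}
\|V-V_0-\eta\,\mathcal LZ\|\le C\eta^2\|Z\|^2 .
\end{equation}
Here $\mathcal L$ is real linear with norm at most $C$, and the first $r$ columns of
$\mathcal LZ$ depend only on $Z_1$. The bound is Taylor's formula when $\eta\|Z\|\le c$,
and is trivial otherwise. When $\eta\|Z\|\le c$, the columns beyond the $s$th also
satisfy $\|V_{>s}\|\le C\eta\|Z_{>s}\|$. None of these constants depends on $R$.

\emph{Restoring the amplitude.} Let $A'$ be $A$ or $P_sA$. Suppose that we hold
$G(\sqrt n\,A'U)$, $U\in U(s)$, with the rows $P$ attenuated by $\sqrt{1-\tau}$. Amplify
these $rs$ modes with gain $1/(1-\tau)$ and apply $\sD$. The result is
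$\E\,\sD\,G(\sqrt n\,A'+\zeta)$, where $\zeta$ has independent complex normal entries of
variance $\tau/(1-\tau)$ in the rows $P$. By \eqref{eq:coh}, it is within $Crs\tau$ of
$\Phi(nA'A'^*)$. This suffices for (a).

For (b) we need a bound free of $s$. Write $\zeta=[\zeta_1,\zeta_2]$, where $\zeta_1$ has
$r$ columns, and let
\[
Y=\begin{pmatrix}0&-\Lambda^{-1/2}\zeta_2\\ \zeta_2^*\Lambda^{-1/2}&0\end{pmatrix},\qquad
\Lambda_s=\mathrm{diag}(\lambda_1,\dots,\lambda_s).
\]
Multiplying $\sqrt n\,A'+\zeta$ on the right by the unitary $e^{Y/\sqrt n}$ does not
change the image under $\sD$. For each $\zeta$, uniformly in $\theta$,
\[
(\sqrt n\,A'+\zeta)e^{Y/\sqrt n}-\sqrt n\,A'\longrightarrow\zeta+\Lambda_s^{1/2}Y .
\]
The block $\zeta_2$ cancels in this limit. Since $\sum\lambda_j\le1$, the limit has
second moment at most $2\tau(r^2+r/\lambda_r)$. By \eqref{eq:coh} and bounded
convergence, the restoring error is at most $C\sqrt\tau+o(1)$.

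\emph{From $\cP_n$ to $\cS_n$.} In case (a) let $R=r$, and omit $\omega$ below. In case
(b) let $R=s+\lceil4\sqrt n\,\rceil$, and form $\omega=\sR(\Phi(nBQ))$ on the last $R-s$
columns. By Lemma~\ref{lem:pur}, $\Phi(n\rho_\theta)$ equals
$\sD(G(\sqrt n\,A)\otimes\omega)$, exactly in (a) and up to $o(1)$ in (b). After applying
$\sR$, we may thus assume that we hold $(G(\sqrt n\,A)\otimes\omega)^U$ with $U$ Haar
distributed. Given $U$, this state is a product over the rows $P$, $P_s-P$ and $Q$,
because $\omega$ has particles only in the rows $Q$.

Estimate the frame, and apply $\sD$ to the rows $P_s$. The result depends on neither
$U$ nor $Z$, so it is independent of the other rows. Purify it again, with $s$ columns,
and restore the amplitude. Up to the restoring error this gives
$\Phi(nP_s\rho_\theta P_s)$.

To the rows $Q$ apply the channel of the contraction $z\mapsto z\widehat V^*$. Since
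$U\widehat V^*=V^*$, the output is the image of $\omega$ under $z\mapsto zV^*$, displaced
by $\sqrt n\,QTV_0V^*$. As $\omega$ is $U(R-s)$-invariant, this image has mean particle
number at most $nb_s\|V_{>s}\|^2/(R-s)$. A state with mean particle number $x$ is
within $2\sqrt x$ of the vacuum. Moreover $\mathbb P(\eta\|Z\|>c)\le C\eta^2R\to0$ in case
(b). So replacing the image by the vacuum costs at most $C\sqrt{b_s/\tau}+o(1)$.

There remains the state $\E\,G(\sqrt n\,QTV_0V^*)$. Use \eqref{eq:frame}, and apply the
second bound of \eqref{eq:coh} to the linear term and the first bound to the
remainder. The distance to $G(\sqrt n\,QT)$ is then at most
\begin{equation}\label{eq:tailerr}
C\Big(\frac{\gamma^2}\tau+\frac{\gamma R}{\tau\sqrt n}\Big).
\end{equation}
This is $O(\gamma)$ in case (a) and $o(1)$ in case (b).

\emph{From $\cS_n$ to $\cP_n$.} Purify the first factor with $s$ columns, which gives
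$G(\sqrt n\,P_sAU)$ with $U$ Haar distributed. Estimate the frame, and apply the
isometry $z\mapsto z\widehat V$ to the second factor. Given $U$, the rows $Q$ are now in
the state $\E\,G(\sqrt n\,QTVU)$, independently of the other rows. By \eqref{eq:frame}
and \eqref{eq:coh}, this is within $Cs(\gamma^2/\tau+\gamma/(\tau\sqrt n))$ of
$G(\sqrt n\,QAU)$. That error is again $O(\gamma)$ in (a) and $o(1)$ in (b). Restore the
amplitude with $A'=A$ to obtain $\Phi(nAA^*)$, and pool it with the known state
$\Phi(nBQ)$.
\end{proof}

\subsection{Proofs of the local theorems}

We need two facts about Gaussian models.

\begin{lemma}\label{lem:trace}
The models
$\{\sN_\Lambda(\sqrt n(H-\|T\|^2\Lambda/\Tr\Lambda))\otimes G(\sqrt n\,T)\}$ and
$\{\sN_\Lambda(\sqrt n\,H)\otimes G(\sqrt n\,T)\}$, with $\Tr H=0$ and $\|T\|\le\gamma$, are
within Le Cam distance $\gamma/\sqrt{\Tr\Lambda}$.
\end{lemma}

\begin{proof}
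Put $\sigma^2=\Tr\Lambda$. The state $\sN_\Lambda(m)$ is the product of its restriction to
$\{\xi:\Tr\Lambda\xi=0\}$ and the classical law $N(\Tr m,\sigma^2)$. The two models differ
only in this last factor, which is $N(-\sqrt n\|T\|^2,\sigma^2)$ in the first and
$N(0,\sigma^2)$ in the second. It is enough to generate the former from
$G(\sqrt n\,T)$.

Let $\varphi_x$ be the square root of the density of $N(-x,\sigma^2)$, so that
$\|\varphi_x-\varphi_{x'}\|\le|x-x'|/(2\sigma)$. Apply the isometry that attaches
$\varphi_{l/\sqrt n}$ to the $l$-particle subspace. The particle number is Poisson with
mean $n\|T\|^2$. Hence the resulting vector is within $\|T\|/(2\sigma)$ of
$|G(\sqrt n\,T)\rangle\otimes\varphi_{\sqrt n\|T\|^2}$. Now measure the position of the
attached system.
\end{proof}

\begin{lemma}\label{lem:repar}
Let $\sN(m)$, $m\in\mathbb R^p$, be the shift family of a finite product of
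nondegenerate normal laws and thermal or vacuum modes. Let $F$ be a $C^1$ map with
$F(0)=0$ and $F'(0)=\mathrm{id}$, and let $\gamma_n\to0$. Then the Le Cam distance
between $\{\sN(\sqrt n\,h)\}$ and $\{\sN(\sqrt n\,F(h))\}$, $\|h\|\le\gamma_n$, tends to
zero.
\end{lemma}

\begin{proof}
Fix $0<\tau\le1/2$. Mixing $\sN(m)$ with $\sN(0)$ by an orthogonal rotation gives
$\sN(\sqrt{1-\tau}\,m)\otimes\sN(\sqrt\tau\,m)$. Measure the second factor, by
heterodyning on the quantum modes. This yields $\widehat h$ such that
$\sqrt{n\tau}(\widehat h-h)$ has a fixed normal law. Amplify the first factor, rescaling
its classical coordinates. This yields $\E\,\sN(\sqrt n\,h+\zeta)$ with
$\E\|\zeta\|^2\le C\tau$.

Now displace by $\sqrt n(F(\widehat h)-\widehat h)$, or by zero if $F(\widehat h)$ is
undefined. Because $F'$ is continuous at zero, this displacement differs from
$\sqrt n(F(h)-h)$ by a quantity that tends to zero in probability, uniformly in $h$.
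Since $\|\sN(m)-\sN(m')\|_1\le C\|m-m'\|$, the error is at most $C\sqrt\tau+o(1)$. Let
$\tau\to0$. For the other direction use $F^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
For the upper bound we may assume $n^{-1/2}\le\gamma\le\gamma_0$, since $\Delta$ increases
with $\gamma$ and is at most $2$. Apply Proposition~\ref{pr:poi} with $d=d'=r$, $b=0$ and
$t=\gamma^2$. Then apply Proposition~\ref{pr:sep}(a), Proposition~\ref{pr:fin} with
$h=M^2-\Lambda$, and Lemma~\ref{lem:trace}. Each step costs at most $C\gamma$, and the
last one ends at $\cG_n(\rho_0,\gamma)$.

For the lower bound choose a traceless diagonal matrix $h$ with $\|h\|=1$ and
$\sum h_j^3/\lambda_j^2\ne0$. If $\lambda_j\ne\lambda_k$ for some $j,k\le r$, take $h$ supported
on these two entries. Otherwise $r\ge3$, and we take $h$ proportional to
$(1,1,-2,0,\dots)$. The function $I(x)=\sum h_j^2/(\lambda_j+xh_j)$ then has $I'(0)\ne0$.

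We may assume $\gamma\ge2n^{-1/2}$. Consider the two parameters with $T=0$ and
$H=\frac\gamma2h$ or $H=(\frac\gamma2+n^{-1/2})h$. In the Gaussian model their distance is
$2\,\mathbb P(|Z_0|\le\frac12\sqrt{I(0)})$. Apply the upper bound at the reference state
$\Lambda+\frac\gamma2h$, with radius $n^{-1/2}$. By \eqref{eq:two}, their distance in the
i.i.d.\ model is $2\,\mathbb P(|Z_0|\le\frac12\sqrt{I(\gamma/2)})+O(n^{-1/2})$. A second use
of \eqref{eq:two} gives the claim for small $\gamma$. Monotonicity in $\gamma$ extends it
up to $\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lae}]
We may assume $\gamma_n\ge n^{-1/2}$. The classes $\{\rho_\theta:\|\theta\|\le\gamma_n\}$
satisfy \eqref{eq:tight}, so $\cQ_n$ can be replaced by $\cP_n$. Fix $s$ and $\tau$ as in
Proposition~\ref{pr:sep}(b), and pass to $\cS_n$. By Proposition~\ref{pr:fin}, the factor
$\Phi(nP_s\rho_\theta P_s)$ can be replaced, with error $o(1)$, by
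$\sN_{\Lambda_s}(\sqrt n\,h)$, where
\[
h=\begin{pmatrix}M^2-\Lambda&MT_1^*\\ T_1M&T_1T_1^*\end{pmatrix},\qquad T_1=P_sT .
\]
For a general small Hermitian $h$, put $S=h_{21}(\Lambda+h_{11})^{-1/2}$ and
\[
F(h)=\begin{pmatrix}h_{11}+\|S\|^2\Lambda/\Tr\Lambda&\Lambda^{1/2}S^*\\
S\Lambda^{1/2}&h_{22}-SS^*\end{pmatrix}.
\]
Then $F(0)=0$ and $F'(0)=\mathrm{id}$, so Lemma~\ref{lem:repar} replaces $h$ by $F(h)$.
For our $h$ we have $S=T_1$, and
\[
F(h)_{11}=H-\|QT\|^2\Lambda/\Tr\Lambda,\qquad F(h)_{21}=T_1\Lambda^{1/2},\qquad F(h)_{22}=0 .
\]
By Section~\ref{sec:gauss}, the three blocks contribute independent factors. The last
does not depend on $\theta$. The second is $G(\sqrt n\,T_1)$ amplified with the gains
\eqref{eq:gain}. Lemma~\ref{lem:trace}, applied with $QT$, turns the first into
$\sN_\Lambda(\sqrt n\,H)$.

We have reached $\cG_n$, except that $G(\sqrt n\,QT)$ has not been amplified. Amplifying
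it is a channel. In the other direction, attenuating each amplified mode by
$g_{jk}^{-1/2}$ gives $\E\,G(\sqrt n\,QT+\zeta)$, where $\zeta$ is centred normal with
$\E|\zeta_{jk}|^2=\lambda_j/\lambda_k$. By \eqref{eq:coh} the error is at most
$Crb_s/\lambda_r$. Altogether,
\[
\limsup_{n\to\infty}\Delta(\cQ_n,\cG_n)\le C\big(\sqrt\tau+\sqrt{b_s/\tau}+b_s\big),
\]
with $C$ independent of $s$ and $\tau$. Let $s$ increase to the rank of $\rho_0$, so that
$b_s\to0$, and then let $\tau\to0$.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{cor:lan}]
(a) We have $\|\sN_v-\sN_{v'}\|_1\le2\|v-v'\|$. For $A,A'$ of unit norm, purification
gives
\begin{equation}\label{eq:lip}
\|(AA^*)^{\otimes n}-(A'A'^*)^{\otimes n}\|_1\le2\sqrt n\,\|A-A'\| .
\end{equation}
Replace a bounded $\xi$ by $\xi-P^\perp\xi P^\perp-xP$, with $x$ chosen to keep
$\Tr\rho_0\xi=0$. The change in $\xi A_0$ tends to zero as $r$ increases to the rank.
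Therefore, up to an arbitrarily small error, a compact $K$ can be replaced by a set of
vectors $v=\xi A_0$ with $\xi$ uniformly bounded and $P^\perp\xi P^\perp=0$, for one
admissible $r$. If the rank is finite, every bounded $K$ is already of this form.

For such $v$ let $m=vA_0+A_0v^*$, and define $\theta=(H,T)$ by $H=PmP$ and
$T=P^\perp mP\Lambda^{-1/2}$. By \eqref{eq:chart}, the state $\rho_{\theta/\sqrt n}$ is
$A'A'^*$ for a block triangular matrix $A'=A_0+u/\sqrt n+O(1/n)$, with
$uA_0+A_0u^*=m$. The difference $z=v-u$ satisfies $zA_0+A_0z^*=0$ and $z_{22}=0$. Hence
$z=A_0Y$ for the bounded skew-adjoint operator $Y$ with blocks
\[
Y_{11}=\Lambda^{-1/2}z_{11},\qquad Y_{12}=\Lambda^{-1/2}z_{12},\qquad
Y_{21}=-Y_{12}^*,\qquad Y_{22}=0 .
\]
Thus $A'e^{Y/\sqrt n}=A_0+v/\sqrt n+O(1/n)$. By \eqref{eq:lip} we may replace
$\rho_{n,v}$ by $\rho_{\theta/\sqrt n}$.

The algebra of the $W(\xi)$ and the state $\sN_v$ factorise over the pairs of indices
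$\{j,k\}$. On the pairs with $j,k>r$ the state does not depend on $v$. On the other
pairs it is $\sN_\Lambda(H)\otimes\mathsf A(G(T))$, as in Section~\ref{sec:gauss}.
Theorem~\ref{th:lae} now applies, with $\gamma_n=C/\sqrt n$.

(b) Compare $v=0$ with $v_j=|e_j\rangle\langle e_j|-\sqrt{\lambda_j}A_0$, where
$\lambda_j>0$, and let $j\to\infty$ with $n$ fixed. The state $\rho_{n,v_j}$ is
asymptotic to $(n\rho_0+|e_j\rangle\langle e_j|)/(n+1)$. So the distance in the i.i.d.\
model tends to $2(1-(1+1/n)^{-n})$. In the Gaussian model, the observable
$a(v_j)+a^*(v_j)$ is normal and is shifted by $2\|v_j\|\to2$ standard deviations. The
distance there is thus at least $2\,\mathbb P(|Z_0|\le1)$ in the limit. By
\eqref{eq:two}, $\liminf\Delta_n\ge\mathbb P(|Z_0|\le1)-1+e^{-1}>1/20$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sob}]
Let $P$ project onto $e_0,\dots,e_{d-1}$, with $d=\lceil n^{1/(2\alpha+2)}\rceil$. The upper
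bound follows from \eqref{eq:twirl} and Proposition~\ref{pr:poi}, with
$t=Ld^{-2\alpha}$, $d'=1$ and $b=0$.

For the lower bound fix $0<x<\min(L,\frac12)$ and put $N=\lceil\sqrt n\,\rceil$. The
vectors $\sqrt{1-x}\,e_0+\sqrt x\,e^{2\pi\ii k/N}e_1$, $0\le k<N$, form a closed loop in
$S^\alpha(L)$. Consecutive vectors have overlap $z=1-x+xe^{2\pi\ii/N}$. We have
$N\arg z\to2\pi x$ and $|z|^{2n}\to p:=e^{-4\pi^2x(1-x)}$.

A change of phases preserves the sum of the arguments of the overlaps modulo $2\pi$.
So for large $n$, some consecutive pair has an overlap whose argument
$\phi\in(-\pi,\pi]$ satisfies $|\phi|\ge\pi x/N$. For this pair the squared overlap of the
ensembles tends to $p$. That of the coherent states is
$\exp(-2n(1-|z|\cos\phi))\le pe^{-\pi^2x^2}+o(1)$. Two pure states with squared overlap $p$
are at distance $2\sqrt{1-p}$, so \eqref{eq:two} gives the claim.
\end{proof}

\end{document}
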